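\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsfonts,hyperref}
\usepackage{enumitem}

\newcommand{\WR}{{\rm W}}
\newcommand{\BWR}{\underline{\rm W}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\sep}{{\rm sep}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Factors of short sums of powers and of sparse polynomials in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that polynomials of small Waring rank, i.e., those computed by small depth-three powering circuits, are not closed under factoring. We exhibit forms in $N$ variables, of degree $O(N)$ and Waring rank $O(N^2)$, with an irreducible factor of border Waring rank $N^{\Omega(\log N)}$. This factor also requires read-$k$ oblivious algebraic branching programs of width $N^{\Omega((\log N)/k)}$. Closure therefore fails for every class lying between the two models, which extends a recent theorem on read-once programs. We also construct, in characteristic zero, polynomials with $s$ terms and individual degree at most $d$ having a factor with $s^{\Omega(d^{1/3})}$ terms. This improves the exponent $d^{1/3}/\log d$ of Bhargava, Hu and Shaaban. Our factor has a symmetric Newton polytope, even when $d$ is fixed and the number of variables grows. In the opposite direction, we prove the upper bound $s^{1+d\log_2 s}$, over any field, when the cofactor has at most $s$ terms.
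\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic zero, and let $f$ be a homogeneous polynomial, or {\it form}, of degree $D$ over $K$. The {\it Waring rank} $\WR(f)$ is the least $R$ for which one can write
\[
f=c_1L_1^D+\cdots+c_RL_R^D\ ,
\]
with scalars $c_i$ and linear forms $L_i$. In complexity theory, such an expression is called a {\it depth-three powering circuit}, or $\Sigma{\wedge}\Sigma$ circuit. Three properties follow at once from the definition.
\begin{itemize}
\item {\bf P1:} The rank of a sum is at most the sum of the ranks.
\item {\bf P2:} A linear substitution of the variables does not increase the rank.
\item {\bf P3:} Differentiation does not increase the rank.
\end{itemize}
The question we address concerns a fourth operation. If $g$ divides $f$, is $\WR(g)$ bounded by a polynomial in $\WR(f)$, the degree, and the number of variables? A model of computation with this property is said to be {\it closed under factoring}.

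For the stronger models, closure is known. Kaltofen~\cite{Kaltofen} proved it for general circuits, Sinhababu and Thierauf~\cite{SinhababuT} for algebraic branching programs, and Bhattacharjee et al.~\cite{Bhattacharjeeetal} for formulas and constant-depth circuits. It fails for sums of monomials, by an example of von zur Gathen and Kaltofen~\cite{GathenK}. Recently, it was also shown to fail for read-once oblivious algebraic branching programs, by Andrews et al.~\cite{Andrewsetal} (see also~\cite{HuM}). Failure of closure passes neither to a smaller class, where $f$ may no longer be easy, nor to a larger one, where $g$ may no longer be hard. Sums of powers are a weaker model than read-once programs, while programs reading each variable $k\ge 2$ times~\cite{Andersonetal} are a stronger one. We are not aware of an earlier answer for either.

In this article, we give a negative answer for both models, and for all those in between. For $N$ a large power of two, we construct a form $f$ in $N$ variables, of degree less than $3N$, with an irreducible factor $g$ such that
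\[
\WR(f)\le 5N^2\qquad{\rm and}\qquad \WR(g)\ge N^{\frac{1}{2}\log_2 N}\ .
\]
The lower bound holds for border rank as well, and $g$ has no read-$k$ program of polynomial width as long as $k=o(\log N)$. The precise statement is Theorem \ref{mainthm}, which is our main result.

The construction rests on the identity
\begin{equation}
\sum_{b\in\{0,1\}^r}(-1)^{r-|b|}\Big(x_0+\sum_{i=1}^r b_ix_i\Big)^{2e+r}
=\frac{(2e+r)!}{(2e)!}\ x_1\cdots x_r\int_{[0,1]^r}\Big(x_0+\sum_{i=1}^r t_ix_i\Big)^{2e}\,dt\ .
\label{cubeeq}
\end{equation}
The left-hand side has $2^r$ summands, however large $e$ is. The integral has a positive definite catalecticant, whose size grows like $e^r$. Both ingredients are classical. The identity is the case of a cube in Brion's formula for integrals over polytopes~\cite{Brion} (see also~\cite{Baldonietal}), and the positivity of catalecticants of integrals of even powers is discussed in~\cite{Reznick}. Our observation is that, together, they produce a hard factor of an easy form.

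We then turn to sparse polynomials. Write $\|f\|$ for the number of terms of $f$, and suppose $f$ has $n$ variables and degree at most $d$ in each of them. Bhargava, Saraf and Volkovich~\cite{BhargavaSV} showed that every factor $g$ satisfies $\|g\|\le\|f\|^{O(d^2\log n)}$. When the Newton polytope of $g$ is symmetric, Bisht and Saxena~\cite{BishtS} obtained the exponent $O(d^2\log d)$, and Bhargava, Hu and Shaaban~\cite{BhargavaHS} the bound $(d+1)\|f\|^{O(d)}$. In characteristic $p=d$, the identity $\sum_i x_i^p=(\sum_i x_i)^p$ shows that an exponent of order $d$ does occur. In characteristic zero, the best example was for a long time that of~\cite{GathenK}, with an exponent of order $\log d$. It was superseded in~\cite{BhargavaHS}, where the exponent $\Omega(d^{1/3}/\log d)$ is reached, with a symmetric Newton polytope and $n$ of the order of $d$.

Theorem \ref{sparsethm} raises this exponent to $\Omega(d^{1/3})$. It also keeps the Newton polytope symmetric when $d$ is fixed and $n\rightarrow\infty$. We borrow from~\cite{BhargavaHS} the idea of substituting polynomials in disjoint sets of variables into the bialternant formula for a complete homogeneous symmetric polynomial. The new ingredients are the choice of what to substitute, and the way symmetry is obtained. This does not determine the true exponent in the symmetric case, which now lies between the orders $d^{1/3}$ and $d$.

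In \S\ref{notationsec}, we define the models and recall the standard lower bound method. In \S\ref{warmupsec}, we study the two sides of (\ref{cubeeq}). In \S\ref{interludesec}, we prove two combinatorial lemmas, one on words and one on sumsets. The main theorem is established in \S\ref{mainsec}. In \S\ref{linearsec}, we show that our quasipolynomial lower bound on derivatives is optimal for cofactors which are products of linear forms. The sparse construction occupies \S\ref{sparsesec}. In \S\ref{quotientsec}, we bound the number of terms of a factor whose cofactor is sparse, and \S\ref{outlooksec} lists the questions left open.

\section{Notation, models, and elementary facts about partial derivatives}
\label{notationsec}

Except in \S\ref{quotientsec}, the field $K$ has characteristic zero. We write $[n]=\{1,\ldots,n\}$, and $|a|$ for the sum of the entries of a multiindex $a$. The set of exponent vectors occurring in a polynomial $f$ is $\supp(f)$. Its cardinality is $\|f\|$, and its convex hull is the {\it Newton polytope} of $f$. This polytope is {\it symmetric} if it is invariant under all permutations of the coordinates. The {\it individual degree} of $f$ is the largest of its degrees in a single variable. For a set of vectors $S$, we let $aS$ denote the set of sums of $a$ elements of $S$, repetitions being allowed.

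The {\it border rank} $\BWR(f)$ is the least $R$ such that $f$ lies in the Zariski closure, over $\overline{K}$, of the set of forms of the same degree with Waring rank at most $R$. We denote by $\delta_e(f)$ the dimension of the span of the partial derivatives of $f$ of order exactly $e$. We denote by $\delta(f)$ the dimension of the span of the derivatives of all orders, including order zero. The four lemmas of this section are standard (see~\cite{NisanW,Fischer,Saxena,Nisan}, respectively).

\begin{lemma}\label{catlem}
For a form $f$ of degree $D$ and any $e\ge 0$, we have $\delta_e(f)\le\BWR(f)\le\WR(f)$. In particular, $\delta(f)\le(D+1)\WR(f)$.
\end{lemma}

\noindent{\bf Proof:}
For $e\le D$, the derivatives of order $e$ of $\sum_{i=1}^R c_iL_i^D$ lie in the span of the $R$ forms $L_i^{D-e}$. The condition $\delta_e\le R$ is expressed by the vanishing of minors, so it is Zariski closed. Derivatives of order $e>D$ vanish.
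\qed

\begin{lemma}\label{monomiallem}
A monomial $x^a$ has Waring rank at most $\prod_i(a_i+1)$.
\end{lemma}

\noindent{\bf Proof:}
Regard $(\sum_i b_ix_i)^{|a|}$ as a polynomial of degree $|a|$ in $b$. Its iterated finite difference of multiorder $a$ coincides with its derivative of multiorder $a$. Thus
\[
\sum_{0\le b\le a}(-1)^{|a|-|b|}\prod_i\binom{a_i}{b_i}\ \Big(\sum_i b_ix_i\Big)^{|a|}=|a|!\ x^a\ ,
\]
and the sum has the announced number of terms.
\qed

\medskip
An {\it oblivious algebraic branching program}, or just a {\it program}, in the variables $y_1,\ldots,y_n$ is a matrix product
\[
M_1(y_{j_1})\,M_2(y_{j_2})\cdots M_q(y_{j_q})\ .
\]
The entries of each matrix are polynomials in the one indicated variable. The first matrix has one row and the last has one column, so the product is a polynomial. The {\it width} is the largest number of rows or columns of any $M_i$, and $j_1j_2\cdots j_q$ is the {\it word} of the program. The program is {\it read-$k$} if no letter occurs more than $k$ times in its word. The order of the letters is not prescribed.

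\begin{lemma}\label{duallem}
A nonzero form $f$ of degree $D$ has a read-once program of width at most $(D+1)\WR(f)$, in every order of the variables.
\end{lemma}

\noindent{\bf Proof:}
The power $(\sum_jc_jy_j)^D$ is $D!$ times the coefficient of $\tau^D$ in $\prod_j\exp(\tau c_jy_j)$. On the space $K[\tau]/(\tau^{D+1})$, multiplication by $\exp(\tau c_jy_j)$ is given by a matrix of size $D+1$ with entries in $K[y_j]$. These matrices commute, which handles one power in any order. For a sum of powers, we use block diagonal matrices.
\qed

\medskip
If $P(\xi,\eta)$ is a polynomial in two disjoint sets of variables, let $\sep(P)$ be the least $R$ such that $P=\sum_{i=1}^Rp_i(\xi)q_i(\eta)$. This is the rank of the coefficient matrix of $P$, with rows indexed by monomials in $\xi$ and columns by monomials in $\eta$. It is unchanged by invertible linear substitutions performed separately on $\xi$ and on $\eta$.

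\begin{lemma}\label{shiftlem}
For any polynomial $G$, we have $\sep(G(\xi+\eta))\ge\delta(G)$.
\end{lemma}

\noindent{\bf Proof:}
Suppose $G(\xi+\eta)=\sum_{i=1}^Rp_i(\xi)q_i(\eta)$. Differentiating in $\eta$ and then setting $\eta=0$ puts every derivative of $G$ in the span of $p_1,\ldots,p_R$.
\qed

\section{Warm-up: integrating a power over a cube}
\label{warmupsec}

Let $r,e\ge 1$. For $t=(t_1,\ldots,t_r)$, put $L_t:=x_0+t_1x_1+\cdots+t_rx_r$, and define
\[
F_{r,e}:=\sum_{b\in\{0,1\}^r}(-1)^{r-|b|}L_b^{2e+r}\ ,
\qquad
G_{r,e}:=\int_{[0,1]^r}L_t^{2e}\,dt\ .
\]
These forms have rational coefficients, and so make sense over $K$.

\begin{proposition}\label{cubeprop}
We have
\[
F_{r,e}=\frac{(2e+r)!}{(2e)!}\ x_1\cdots x_r\ G_{r,e}
\qquad{\rm and}\qquad
\delta_e(G_{r,e})=\binom{e+r}{r}\ .
\]
\end{proposition}

\noindent{\bf Proof:}
By the chain rule,
\[
\frac{\partial^r}{\partial t_1\cdots\partial t_r}\,L_t^{2e+r}
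=\frac{(2e+r)!}{(2e)!}\ x_1\cdots x_r\ L_t^{2e}\ .
\]
Integrating over the cube, one variable at a time, gives the first assertion.

The second assertion concerns the rank of a rational matrix, so it suffices to prove it over $\mathbb{R}$. Let $P$ be a nonzero real form of degree $e$ in $r+1$ variables, and let $P(\partial)$ be the corresponding differential operator in $x_0,\ldots,x_r$. Since $P^2$ has degree $2e$,
\[
P(\partial)^2\,G_{r,e}=(2e)!\int_{[0,1]^r}P(1,t_1,\ldots,t_r)^2\,dt>0\ .
\]
Hence $P(\partial)G_{r,e}\neq 0$. The map $P\mapsto P(\partial)G_{r,e}$ is therefore injective on the space of forms of degree $e$, which has dimension $\binom{e+r}{r}$.
\qed

\medskip
For instance, when $r=2$ and $e=1$, the identity reads
\begin{multline*}
(x_0+x_1+x_2)^4-(x_0+x_1)^4-(x_0+x_2)^4+x_0^4\\
=12\,x_1x_2\left(x_0^2+x_0x_1+x_0x_2+\tfrac13x_1^2+\tfrac12x_1x_2+\tfrac13x_2^2\right)\ .
\end{multline*}

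To get an irreducible factor, we use the usual device of adding a term which is linear in a new variable. With two further variables $u,v$, let
\[
\widehat{G}_{r,e}:=G_{r,e}+u^{2e-1}v\ ,
\qquad
\widehat{F}_{r,e}:=x_1\cdots x_r\ \widehat{G}_{r,e}\ .
\]

\begin{proposition}\label{hatprop}
The form $\widehat{G}_{r,e}$ is irreducible over $K$, and
\[
\WR(\widehat{F}_{r,e})\le 2^r(4e+1)\ ,
\qquad
\delta_e(\widehat{G}_{r,e})\ge\binom{e+r}{r}\ .
\]
\end{proposition}

\noindent{\bf Proof:}
As a polynomial in $v$, the form $\widehat{G}_{r,e}$ has degree one. Its two coefficients $u^{2e-1}$ and $G_{r,e}$ are coprime, because the latter is nonzero and does not involve $u$. This proves irreducibility.

By Proposition \ref{cubeprop}, $\widehat{F}_{r,e}$ is the sum of a scalar multiple of $F_{r,e}$ and of the monomial $x_1\cdots x_ru^{2e-1}v$. The former has rank at most $2^r$. The latter has rank at most $2^r\cdot 2e\cdot 2$, by Lemma \ref{monomiallem}.

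Finally, $\widehat{G}_{r,e}$ and $G_{r,e}$ have the same derivatives of order $e$ in $x_0,\ldots,x_r$.
\qed

\section{A combinatorial interlude}
\label{interludesec}

The two lemmas below are independent of each other. The first, needed in \S\ref{mainsec}, is a version of a lemma of Alon and Maass~\cite{AlonM}. We include its proof in order to have explicit constants.

\begin{lemma}\label{wordlem}
Let $m,k\ge 1$ and $n\ge 4^km$. Consider a word in the alphabet $[n]$ in which each letter occurs at most $k$ times. There are disjoint sets $X,Y\subset[n]$ of size $m$, and a decomposition of the word into at most $2k$ consecutive segments, such that each segment contains no letter of $X$ or contains no letter of $Y$.
\end{lemma}

\noindent{\bf Proof:}
We start with any two disjoint sets $X,Y$ of size $2^{2k-1}m$. We read the word from left to right in at most $2k-1$ rounds. Each round halves both sets and produces one segment. Since the sets only shrink, a segment which avoids one of them does so until the end.

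Suppose $|X|=|Y|=2p$ at the start of a round. If the unread part of the word contains fewer than $p$ distinct letters of each set, we replace each set by $p$ of its letters which do not occur there. The unread part becomes the last segment, and we stop.

Otherwise, the new segment is the shortest initial piece of the unread part which contains $p$ distinct letters of one of the sets. We say that this set {\it wins} the round, and replace it by these $p$ letters. The segment contains fewer than $p$ distinct letters of the other set, which we replace by $p$ of its letters absent from the segment.

If $2k-1$ rounds are completed without stopping, one set has won at least $k$ of them. Each of its remaining letters has then already occurred $k$ times. The unread part thus avoids this set, and serves as the last segment. In both cases the final sets have size at least $m$, and we pass to subsets of size $m$.
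\qed

\medskip
The second lemma, needed in \S\ref{sparsesec}, gives a small set whose sumsets grow almost as fast as possible until they run out of room. The argument is a collision estimate of the kind used by Erd\H{o}s and R\'enyi for coin weighing~\cite{ErdosR}.

\begin{lemma}\label{sumsetlem}
For every $m\ge 1$, there is a set $S\subset\{0,1\}^m$ with
\[
|S|\le m^2\qquad{\rm and}\qquad |mS|\ge\frac{m^{m/2}}{2^m+1}\ .
\]
\end{lemma}

\noindent{\bf Proof:}
Let $v_{i,j}$, for $i,j\in[m]$, be independent uniform elements of $\{0,1\}^m$, and let $S$ be the set of their values. To a map $\phi:[m]\rightarrow[m]$, associate
\[
\sigma(\phi):=\sum_{i=1}^m v_{i,\phi(i)}\ \in\ mS\ .
\]
Suppose $\phi$ and $\psi$ differ in exactly $p$ places. The $m$ coordinates of $\sigma(\phi)-\sigma(\psi)$ are independent, and each is a difference of two independent sums of $p$ fair bits. Such a difference vanishes with probability
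\[
4^{-p}\binom{2p}{p}=\prod_{i=1}^p\frac{2i-1}{2i}\le\prod_{i=1}^p\sqrt{\frac{2i-1}{2i+1}}=\frac{1}{\sqrt{2p+1}}\ .
\]
If $p\ge m/2$, the probability that $\sigma(\phi)=\sigma(\psi)$ is therefore at most $m^{-m/2}$.

Now let $\phi,\psi$ be uniform and independent of everything else. By a union bound over the subsets of $[m]$, they agree in more than $m/2$ places with probability at most $2^mm^{-m/2}$. Hence
\[
\mathbb{P}\left(\sigma(\phi)=\sigma(\psi)\right)\le(2^m+1)\,m^{-m/2}\ .
\]
The same bound holds conditionally on at least one choice of the $v_{i,j}$. For that choice, the conditional probability is at least $1/|mS|$, by the Cauchy-Schwarz inequality.
\qed

\section{The failure of closure, by spreading the variables}
\label{mainsec}

The forms of \S\ref{warmupsec} involve few variables, and we have no control yet on the order in which a program reads them. We remedy this by replacing them with linear forms in general position.

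Let $r\ge 8$, $N:=2^r$ and $m:=r+3$. Rename the $m$ variables $x_0,\ldots,x_r,u,v$ as $\xi_0,\ldots,\xi_{m-1}$. We define $f$ and $g$ in $\mathbb{Q}[y_1,\ldots,y_N]$ as the results of the substitution
\begin{equation}
\xi_i:=\sum_{j=1}^N j^i\,y_j\ ,\qquad 0\le i\le m-1\ ,
\label{spreadeq}
\end{equation}
in $\widehat{F}_{r,N}$ and $\widehat{G}_{r,N}$, respectively. Any $m$ columns of the matrix $(j^i)$ form an invertible Vandermonde matrix.

\begin{theorem}\label{mainthm}
Let $r\ge 8$ and $N=2^r$. The form $f$ has degree $2N+r$, and is the product of $g$ and of $r$ linear forms. Over every field of characteristic zero, the following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $\WR(f)\le 5N^2$. Moreover, $f$ has a read-once program of width at most $15N^3$, in every order of the variables.
\item The form $g$ is irreducible.
\item We have $\WR(g)\ge\BWR(g)\ge N^{r/2}$.
\item For $1\le k\le r/4$, every read-$k$ program for $g$ has width at least $N^{r/(4k)}$.
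\end{enumerate}
\end{theorem}

\noindent{\bf Proof:}
The degree and the factorization are clear from the construction. By Proposition \ref{hatprop} and {\bf P2}, we have $\WR(f)\le N(4N+1)\le 5N^2$. As $2N+r+1\le 3N$, Lemma \ref{duallem} completes the proof of {\it(i)}.

The linear forms (\ref{spreadeq}) are independent, so they are part of a linear coordinate system. In these coordinates, $g$ is just $\widehat{G}_{r,N}$. Proposition \ref{hatprop} then gives {\it(ii)}, as well as
\begin{equation}
\delta_N(g)=\delta_N(\widehat{G}_{r,N})\ge\binom{N+r}{r}\ge\left(\frac{N}{r}\right)^r\ge N^{r/2}\ ,
\label{deltaeq}
\end{equation}
where we used $r\le 2^{r/2}$. With Lemma \ref{catlem}, this proves {\it(iii)}.

For {\it(iv)}, consider a read-$k$ program of width $w$ computing $g$. Since $r\ge 8$, we have $m\le 2^{r/2}$. We also have $4^k\le 2^{r/2}$, and so $N\ge 4^km$. We apply Lemma \ref{wordlem} to the word of the program, and obtain the sets $X$ and $Y$. Let $P(y_X,y_Y)$ be the result of setting $y_j=0$ in $g$, for all $j\notin X\cup Y$.

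After this specialization, the product of the matrices in a given segment depends only on $y_X$, or only on $y_Y$. We expand the product of these at most $2k$ matrices over the at most $2k-1$ intermediate indices, and get
\[
\sep(P)\le w^{2k-1}\ .
\]
On the other hand, $P=\widehat{G}_{r,N}(\xi'+\xi'')$, where
\[
\xi'_i=\sum_{j\in X}j^i\,y_j\ ,\qquad\xi''_i=\sum_{j\in Y}j^i\,y_j\ .
\]
Both $y_X\mapsto\xi'$ and $y_Y\mapsto\xi''$ are invertible. Lemma \ref{shiftlem} and (\ref{deltaeq}) thus give $\sep(P)\ge N^{r/2}$. Comparing the two estimates yields $w\ge N^{r/(4k)}$.
\qed

\medskip
In the next statement, a {\it family} is a sequence of polynomials in $n$ variables, with $n\rightarrow\infty$, whose degrees are polynomially bounded in $n$. A class of families is closed under factoring if, with any family of nonzero polynomials, it contains all families of factors.

\begin{corollary}\label{maincor}
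Let $k(n)=o(\log n)$ be a positive integer function. Suppose a class $\mathcal{C}$ contains all families of forms of polynomially bounded Waring rank. Suppose also that every family in $\mathcal{C}$ has read-$k(n)$ programs of polynomially bounded width. Then $\mathcal{C}$ is not closed under factoring, even if only irreducible factors are considered.
\end{corollary}

\noindent{\bf Proof:}
By Theorem \ref{mainthm}, the family of the forms $f$ is in $\mathcal{C}$. The family of their irreducible factors $g$ is not, because $(\log_2N)/(4k(N))\rightarrow\infty$.
\qed

\medskip
By Lemma \ref{duallem} and its proof, the corollary applies to $\Sigma{\wedge}\Sigma$ circuits, to read-once programs with commuting matrices, and to polynomials having small read-once programs in every order. It also applies to read-$k$ programs for each fixed $k$. Finally, it applies to sums of a fixed number $k$ of read-once programs in different orders, since running these one after the other, while carrying the partial sum, gives a read-$k$ program.

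\section{The case of linear cofactors}
\label{linearsec}

In Theorem \ref{mainthm}, $\delta(f)$ and the degree are polynomial in $N$, whereas $\delta(g)\ge N^{\frac12\log_2N}$. For cofactors which split into linear forms, only the constant in this exponent can be improved.

\begin{proposition}\label{linearprop}
Let $f=hg$ be a nonzero form of degree $D$, where $h$ is a product of linear forms. Then
\[
\delta(g)\le\delta(f)\,(D+1)^{\log_2\delta(f)}\ .
\]
\end{proposition}

\noindent{\bf Proof:}
Let $\rho$ be the dimension of the span of the linear factors of $h$. After a linear change of coordinates, $x_1,\ldots,x_\rho$ are among these factors, and $h\in K[x_1,\ldots,x_\rho]$. Denote the other variables by $x'$.

Fix a monomial order. Every monomial of $f$ is divisible by $x_1\cdots x_\rho$. For $T\subset[\rho]$, the leading monomial of $(\prod_{i\in T}\partial_i)f$ is therefore that of $f$ divided by $\prod_{i\in T}x_i$. These leading monomials are distinct, and so $2^\rho\le\delta(f)$.

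Write $f=\sum_ax^af_a(x')$ and $g=\sum_ax^ag_a(x')$, with $a\in\mathbb{N}^\rho$. Let $U\subset K[x']$ be the image of the span of all derivatives of $f$ under the specialization $x_1=\cdots=x_\rho=0$. This space has dimension at most $\delta(f)$, is stable under differentiation, and contains every $f_a$.

Multiplication by $h$ is an injective linear map of $K[x_1,\ldots,x_\rho]$ into itself, so it has a linear left inverse. Applying this inverse to $f$, with $x'$ as parameters, expresses each $g_a$ as a $K$-linear combination of the $f_b$. Thus $g_a\in U$. It follows that $g$ and all its derivatives lie in $\sum_{|a|\le D}x^aU$, which has dimension at most $(D+1)^\rho\delta(f)$.
\qed

\section{The sparse case}
\label{sparsesec}

The role of (\ref{cubeeq}) is now played by the bialternant formula~\cite[Ch. I, \S3]{Macdonald}. Let $h_\ell(z_1,\ldots,z_r)$ be the sum of all monomials of degree $\ell$, and let $V(z):=\det(z_i^{r-j})_{1\le i,j\le r}$. Let $A_\ell(z)$ be the same determinant, with the entries $z_i^{r-1}$ of the first column replaced by $z_i^{\ell+r-1}$. Then
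\begin{equation}
A_\ell(z)=V(z)\ h_\ell(z)\ .
\label{alternanteq}
\end{equation}
Each term of $A_\ell$ involves a high power of only one $z_i$, while $h_\ell$ has terms in which all the exponents are large. This was exploited in~\cite{BhargavaHS}, by taking for each $z_i$ a sum of new variables. We use polynomials built from Lemma \ref{sumsetlem} instead. Once the exponent reaches $\ell/r$, the logarithm of the number of terms in their powers is already within a constant factor of its value at exponent $\ell$.

\begin{theorem}\label{sparsethm}
Let $d\ge 519$. For infinitely many $n$, there are polynomials $f,g\in\mathbb{Z}[x_1,\ldots,x_n]$ such that $g$ divides $f$, the individual degree of $f$ is at most $d$, the Newton polytope of $g$ is symmetric, $\|f\|\ge n$, and
\[
\|g\|\ge\|f\|^{d^{1/3}/18}\ .
\]
\end{theorem}

For the proof, let $r$ be the largest integer such that $r^3+r-1\le d$. Then $r\ge 8$, and
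\begin{equation}
d<(r+1)^3+r\le 2r^3\ .
\label{rdeq}
\end{equation}
In this section, we set $m:=r^2$ and $\ell:=r^3$. Let $S\subset\{0,1\}^m$ be given by Lemma \ref{sumsetlem}. As $2^m+1\le 8^{m/2}\le r^{m/2}$, we have
\[
|S|\le r^4\qquad{\rm and}\qquad|mS|\ge r^{m/2}\ .
\]
For each $i\in[r]$, take $2m$ new variables $x_{i,j},y_{i,j}$, and put
\[
z_i:=\sum_{v\in S}\ \prod_{j=1}^m x_{i,j}^{v_j}\,y_{i,j}^{1-v_j}\ .
\]
This is a multilinear form of degree $m$ with positive coefficients. Since $aS\subset\{0,\ldots,a\}^m$, its powers satisfy
\begin{equation}
\|z_i^a\|=|aS|\le\min\left(r^{4a},(a+1)^m\right)\ .
\label{powerseq}
\end{equation}
From now on, $A_\ell(z)$, $V(z)$ and $h_\ell(z)$ are regarded as polynomials in the $2mr$ variables $x_{i,j},y_{i,j}$. The $z_i$ are distinct, so $V(z)\neq 0$.

\begin{lemma}\label{countlem}
We have $\|V(z)\|\le r^{2r^2}$, $\|A_\ell(z)\|\le r^{6r^2}$, and $\|h_\ell(z)\|\ge r^{r^3/2}$.
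\end{lemma}

\noindent{\bf Proof:}
The determinant $V(z)$ is a signed sum of $r!$ products, each of degree $r(r-1)/2$ in the $z_i$. The first bound in (\ref{powerseq}) gives
\[
\|V(z)\|\le r!\ r^{2r(r-1)}\le r^{2r^2}\ .
\]
For $A_\ell(z)$, we use the second bound in (\ref{powerseq}) on the first column, and the first bound on the others. Since $\ell+r\le r^4$, we get
\[
\|A_\ell(z)\|\le r!\ r^{2(r-1)(r-2)}\,(\ell+r)^m\le r^{2r^2}\,r^{4r^2}\ .
\]
Finally, there is no cancellation in $h_\ell(z)$, and one of its summands is $z_1^m\cdots z_r^m$. The factors of this summand involve disjoint sets of variables, so it has $|mS|^r\ge r^{mr/2}$ terms.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{sparsethm}:}
Let $t\ge 1$ be arbitrary. We take $t$ copies $z^{(1)},\ldots,z^{(t)}$ of the above construction, on disjoint sets of variables. The total number of variables is $n=2mrt$, and we rename them $x_1,\ldots,x_n$. Define
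\[
H:=\prod_{p=1}^tV(z^{(p)})\ ,\qquad
G:=\prod_{p=1}^th_\ell(z^{(p)})\ ,\qquad
E:=\sum_{\substack{T\subset[n]\\ |T|=mt}}\ \prod_{j\in T}x_j^\ell\ .
\]
We let $g:=G+E$ and $f:=Hg$. The individual degrees of $g$ and $H$ are at most $\ell$ and $r-1$, respectively. That of $f$ is thus at most $r^3+r-1\le d$.

Every exponent vector of $g$ lies in the polytope
\[
\Pi:=\{\alpha\in[0,\ell]^n\ |\ \alpha_1+\cdots+\alpha_n=\ell mt\}\ .
\]
This is a dilated hypersimplex, whose vertices are exactly the exponent vectors of $E$. Since $G$ and $E$ have nonnegative coefficients, the Newton polytope of $g$ equals $\Pi$, which is symmetric. The Newton polytope of $f$ is the Minkowski sum of $\Pi$ and that of $H$, so it has at least as many vertices as $\Pi$ (see~\cite{BhargavaSV}). Therefore $\|f\|\ge\binom{n}{mt}\ge n$.

It remains to count terms. As $r\ge 8$, we have
\[
\|E\|=\binom{2rmt}{mt}\le(6r)^{mt}\le r^{2r^2t}\ .
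\]
By (\ref{alternanteq}), $f=\prod_{p=1}^tA_\ell(z^{(p)})+HE$. Lemma \ref{countlem} then gives
\[
\|f\|\le r^{6r^2t}+r^{4r^2t}\le r^{7r^2t}\ ,
\qquad
\|g\|\ge\|G\|\ge r^{r^3t/2}\ .
\]
Hence $\|g\|\ge\|f\|^{r/14}$. By (\ref{rdeq}), $r/14>(d/2)^{1/3}/14>d^{1/3}/18$.
\qed

\medskip
Unlike that of~\cite{BhargavaHS}, our construction involves a probabilistic choice, namely that of $S$. This set depends only on $d$. For fixed $d$, it can be found once by exhaustive search, and then serves for all $t$.

\section{Bound on the number of terms of a quotient}
\label{quotientsec}

In the previous section, the cofactor $H$ obeys the same upper bound on its number of terms as $f$. In such a situation, the exponent $O(d^2\log n)$ of~\cite{BhargavaSV} can be replaced by one which is linear in $d$. Bisht and Volkovich~\cite{BishtV} obtained a bound of this shape for the quotient by a multilinear polynomial. The next theorem puts no restriction on the degrees of the divisor, and $K$ is now an arbitrary field.

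\begin{theorem}\label{quotientthm}
Let $f=gh\neq 0$, where $g$ has individual degree at most $d$. Then
\[
\|g\|\le\|f\|\times\|h\|^{d\lfloor\log_2\|h\|\rfloor}\ .
\]
\end{theorem}

\noindent{\bf Proof:}
We first isolate a term of $h$ by the familiar halving procedure (as used, e.g., in~\cite{BhattacharjeeKRS}). As long as at least two terms remain, pick a variable whose exponent is not the same in all of them. Keep either the terms where this exponent is largest, or those where it is smallest, whichever are fewer. After $\mu\le\lfloor\log_2\|h\|\rfloor$ steps, a single term $c\,x^v$ is left.

Call the chosen variables $y_1,\ldots,y_\mu$, and the others $x'$. The choices of largest or smallest define a translation-invariant lexicographic order on $\mathbb{Z}^\mu$. For a nonzero polynomial, the sum of the terms whose $y$-exponent is maximal in this order will be called its {\it leading part}. The leading part of a product is the product of the leading parts, and that of $h$ is $c\,x^v$.

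Introduce new variables $\lambda_1,\ldots,\lambda_\mu$, and let $\mathfrak{m}$ be the ideal generated by the $\lambda_i-1$. For a polynomial $p$, write $p^\lambda:=p(\lambda_1y_1,\ldots,\lambda_\mu y_\mu,x')$. Put $Q:=d\mu$. We have
\[
h^{Q+1}-(h-h^\lambda)^{Q+1}=h^\lambda\sum_{j=0}^Qh^j\,(h-h^\lambda)^{Q-j}\ .
\]
We multiply by $g^\lambda$, and use $h-h^\lambda\in\mathfrak{m}$, in order to get
\begin{equation}
g^\lambda\,h^{Q+1}\equiv f^\lambda\sum_{j=0}^Qh^j\,(h-h^\lambda)^{Q-j}\qquad{\rm mod}\ \ \mathfrak{m}^{Q+1}\ .
\label{congreq}
\end{equation}
As a polynomial in the original variables $x=(y,x')$, the right-hand side is supported in the sumset
\[
\Sigma:=\supp(f)+Q\,\supp(h)\ .
\]
Let $\gamma\notin\Sigma$. By (\ref{congreq}), the coefficient of $x^\gamma$ in $g^\lambda h^{Q+1}$ is a polynomial in $\lambda$ which vanishes to order at least $Q+1$ at $(1,\ldots,1)$. Its total degree is at most $d\mu=Q$, so it is zero. Thus $g^\lambda h^{Q+1}$ is also supported in $\Sigma$.

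Write $g=\sum_ag_a(x')\,y^a$. The coefficient of $\lambda^a$ in $g^\lambda h^{Q+1}$ is $g_a(x')\,y^a\,h^{Q+1}$. When $g_a\neq 0$, its leading part is $g_a(x')\,y^a\,(c\,x^v)^{Q+1}$, and the support of the latter must lie in $\Sigma$. Taking the union over $a$ gives
\[
\supp(g)+(Q+1)v\subset\Sigma\ .
\]
Since $|\Sigma|\le\|f\|\times\|h\|^Q$, the theorem follows.
\qed

\medskip
The linear dependence on $d$ cannot be improved uniformly over all fields. Indeed, in characteristic $p$, take $h=x_1+\cdots+x_n$ and $g=h^{p-1}$. Then $\|f\|=\|h\|=n$, while $\|g\|=\binom{n+p-2}{p-1}$.

\section{Outlook}
\label{outlooksec}

Theorem \ref{mainthm} decides the closure question for sums of powers, but leaves open how large the gap can be. We do not know whether every factor of a form of degree $D$ and Waring rank $R$ has a space of derivatives of dimension quasipolynomial in $D$ and $R$. By Proposition \ref{linearprop}, a counterexample would need a cofactor which does not split into linear forms.

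For sparse polynomials, our results are partial. In characteristic zero and for symmetric Newton polytopes, the gap between the exponents $d^{1/3}$ and $d$ remains. We also do not decide the conjecture, discussed in~\cite{BhargavaSV,BishtV}, that for fixed $d$ every factor has polynomially many terms. Even when the cofactor is sparse, proving it in characteristic zero would require removing the logarithm from the exponent in Theorem \ref{quotientthm}.

\end{document}
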